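# Two critical times in the classical-to-quantum chaos transition of a kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of quantum interference in a chaotic system is believed to produce a time singularity at the Ehrenfest time. The evidence comes from perturbation theory and from fits to cold-atom data. Here we solve exactly, up to half a modulation period, a kicked rotor with random time-reversal-symmetric modulation. For Gaussian kicks of any strength we prove that it has *two* critical times. At the Ehrenfest time the quantum correction sets in with the predicted exponent, but it is hidden by a classical tail that is larger by a power of Planck's constant. The momentum variance itself has a different singularity, a kink in its rate function, at a strictly later time. For strong kicks the ratio of the two times tends to two.

---

A quantized chaotic system follows classical trajectories only for a time of order $\ln(1/\hbar)$. How this correspondence ends is a basic question of quantum chaos. For the strongly kicked quantum rotor, Tian, Kamenev and Larkin [1], building on Refs. [2,3], found diagrammatically that weak localization is delayed by the Ehrenfest time $t_{\rm E}^*$. The growth $O(t)=\delta\langle p^2(t)\rangle$ of the momentum variance is then

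$$O(t)=2D_0\Big[t-\frac{4}{3\sqrt{\pi t_{\rm loc}}}\,(t-t_{\rm E}^*)_+^{3/2}\Big],\tag{1}$$

where $y_+^a$ equals $y^a$ for $y>0$ and zero otherwise. Hainaut *et al.* [4] fitted this law to measurements at $\hbar=1$. They concluded that $O''(t)$ vanishes before $t_{\rm E}^*$ and behaves as $(t-t_{\rm E}^*)^{-\nu}$ afterwards, with $\nu=1/2$. They interpreted this as an analog of a dynamical quantum phase transition (DQPT) [5]. To our knowledge, Eq. (1) has not been derived with a controlled error for any kicked rotor. This matters, because the singular term is only of order $\hbar$.

Here we obtain such control for a periodically shifted rotor with a long modulation period $N$. We prove that the singularity of Eq. (1) is present in the *difference* between the quantum and classical curves. The measured quantity behaves differently. As $\hbar\to0$, at odd times,

$$N|O''(t)|=\begin{cases}\hbar^{\,t/t_c+o(1)},&t<t_c,\\ \hbar^{\,1+o(1)},&t>t_c,\end{cases}\qquad t_c=\frac{\lambda}{\gamma}\,t_{\rm E}^*>t_{\rm E}^*.\tag{2}$$

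Here $\lambda$ is the Lyapunov exponent and $\gamma$ is a classical relaxation rate.

The mechanism is visible in the Fourier harmonics $e^{i(m\hat x+k\hat p)}$ of the force. With time-reversal symmetry, the force correlation over $2n$ kicks measures the weight on harmonics with $m=0$ after $n$ kicks. Typical harmonics grow as $e^{\lambda n}$ and reach the size $1/\hbar$ at $n=t_{\rm E}^*/2$. They then diffuse, and return to $m=0$ with a probability of order $\hbar$. Rare harmonics stay small, with weight $e^{-\gamma n}$. Because $\gamma<\lambda$, the rare ones still dominate at the Ehrenfest time.

We consider

$$\hat H(t)=\frac{\hat p^2}{2}+\sum_nK_n\cos(\hat x-a_n)\,\delta(t-n),\qquad[\hat x,\hat p]=i\hbar .\tag{3}$$

Both amplitude and phase can be modulated in atom-optics experiments [6]. The sequence has even period $N$ and is time-reversal symmetric: $K_{1-n}=K_n$ and $a_{1-n}=-a_n$. For $1\le n\le N/2$ all the variables are independent. The phases are uniform, and the amplitudes are copies of a variable $K$ with finite moments. We write $\kappa^2=\mathbb E K^2/2$. Constant $K$ gives the Hamiltonian of Ref. [4].

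A run starts at a uniformly chosen kick of the period. The initial state is a broad incoherent mixture of plane waves. Its momentum density is even, has finite variance, and has a Fourier transform supported in $[-1,1]$; an example is $\Pi_0\propto p^{-4}\sin^4(p/4)$. From now on $O(t)$ is averaged over this ensemble, $O_{\rm cl}(t)$ is its classical counterpart, and $O''(t)=O(t+1)-2O(t)+O(t-1)$.

Define a Markov chain on the integers by $k_0=0$, $k_1=1$ and

$$k_{j+1}=2k_j-k_{j-1}+\ell_j,\qquad \Pr(\ell_j=\ell\mid\text{past})=\mathbb E\,J_\ell^2\big(Ks(k_j)\big).\tag{4}$$

Here $s(k)=(2/\hbar)\sin(\hbar k/2)$, with $s(k)=k$ for $\hbar=0$. Let $P_r(\hbar)=\Pr(k_{r+1}=k_r)$.

**Theorem 1.** *For every law of $K$, every $\hbar\ge0$ and $t\le N/2+1$,*

$$O(t)=\kappa^2t-\frac{4\kappa^2}{N}\sum_{r\ge1}(t-2r-1)_+\,P_r(\hbar).\tag{5}$$

*Thus $O''(2r+1)=-4\kappa^2P_r(\hbar)/N$, and $O''$ vanishes at even $t\geq2$.*

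All proofs are in the Supplemental Material. Equation (5) contains every order in $\hbar$ and has no adjustable parameter. It starts from the Fourier-path expansion [7–9], whose first terms were averaged over random phases in Ref. [10]. The new point is that mirror symmetry turns the whole oscillating series into a probability, much as averaging does for operator spreading in random circuits [11].

To take the semiclassical limit we choose *Gaussian kicks*: $K_n\cos a_n$ and $K_n\sin a_n$ are independent centered Gaussians of variance $\kappa^2$. The classical tangent map is then

$$\mathsf A(g)=\begin{pmatrix}0&1\\-1&2+\kappa g\end{pmatrix},\tag{6}$$

with $g$ standard normal. Let $\lambda>0$ and $\lambda_2>0$ be the mean and variance, per step, of the logarithmic growth under independent such matrices. Set

$$t_{\rm E}^*=\frac2\lambda\ln\frac1\hbar,\qquad \delta t=\frac{\sqrt{2\lambda_2t_{\rm E}^*}}{\lambda},\qquad t_{\rm loc}=\frac{\kappa^2N^2}{2\hbar^2}.\tag{7}$$

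Below, $G$ is standard normal and $\tilde{\mathcal O}$ hides a power of $\ln t_{\rm E}^*$.

**Theorem 2.** *For Gaussian kicks with any fixed $\kappa>0$, as $\hbar\to0$, uniformly in $N$ and in $t\le\min\{N/2,\ln^2(1/\hbar)\}$,*

$$O-O_{\rm cl}=-\frac{4\kappa^2}{3\sqrt{\pi t_{\rm loc}}}\Big[\mathbb E\,(t-t_{\rm E}^*-G\,\delta t)_+^{3/2}+\tilde{\mathcal O}\big(\delta t+(t-t_{\rm E}^*)_+\big)\Big].\tag{8}$$

*At odd $t$,*

$$O''-O_{\rm cl}''=-\frac{2\kappa^2}{\sqrt{\pi t_{\rm loc}}}\Big[\mathbb E\,(t-t_{\rm E}^*-G\,\delta t)_+^{-1/2}+\tilde{\mathcal O}\Big(\frac1{\delta t+|t-t_{\rm E}^*|}\Big)\Big].\tag{9}$$

On the scale $t_{\rm E}^*$ the Gaussian drops out, leaving the singular term of Eq. (1) and $\nu=1/2$. On the scale $\delta t$ the singularity is rounded, with a shape independent of $\kappa$. A smearing of this order was predicted in Refs. [1,2]. Theorem 2 proves it without assuming strong kicks, and its error bound allows us to compare the singular term with everything else.

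**Theorem 3.** *For Gaussian kicks and every $\kappa>0$, the limit $\gamma=-\lim_{r\to\infty}r^{-1}\ln P_r(0)$ exists and satisfies $0<\gamma<\lambda$. Put $t_c=(2/\gamma)\ln(1/\hbar)$. If $\hbar\to0$ with $t\le N/2$ odd and $t/t_c\to x\in(0,\infty)$, then*

$$\frac{\ln\big(N|O''(t)|\big)}{\ln\hbar}\longrightarrow\min(x,1).\tag{10}$$

*The same holds if $O''$ is replaced by the deviation of $O(t)$ from the classical straight line, defined in Sec. S8. As $\kappa\to\infty$,*

$$\lambda=\ln\kappa+\mathcal O(1),\qquad\gamma=\tfrac12\ln\kappa+\mathcal O(1),\qquad t_c/t_{\rm E}^*\to2.\tag{11}$$

Thus the rate function is linear through the Ehrenfest time. There the classical tail exceeds the weak-localization term by a factor $\hbar^{-(1-\gamma/\lambda)+o(1)}$, which is close to $\hbar^{-1/2}$ for strong kicks. Subtracting a straight line cannot expose the Ehrenfest singularity; the full classical curve must be subtracted.

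The nonanalyticity of the observable lies instead at $t_c$. It is a kink in the rate function of a return probability, as in a DQPT [5]. Here $\ln(1/\hbar)$ plays the role of system size and also sets the unit of time. Classical relaxation rates are known to govern other quantities beyond the Ehrenfest time [12,13]. We know of no earlier derivation of this masking of weak localization, or of Eqs. (10) and (11).

The tail is not peculiar to Gaussian amplitudes. For constant $K$, the path $0,1,0,-1,0,\dots$ in Eq. (4), ended by repeating its last value, gives

$$P_r\ge J_1^2(K_q)\,J_2^{\,r-1}(K_q)\qquad(r\text{ odd}),\qquad K_q=Ks(1).$$

This bound survives as $\hbar\to0$, and $J_2(K)\sim K^{-1/2}$ is the origin of the factor $\frac12$ in Eq. (11).

Our results have definite limits. They concern $t\le N/2$, so Theorems 2 and 3 need $N$ at least of order $\ln(1/\hbar)$. Those two theorems are proved only for Gaussian kicks. We do not treat the unmodulated rotor or the unitary-class exponent of Ref. [4], and our asymptotic statements do not test its data at $\hbar=1$.

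In conclusion, the classical-to-quantum transition of this rotor splits into two. Interference appears at the Ehrenfest time, with exponent $1/2$, but it takes control of the momentum correlation only at the later time $t_c$. Measuring Eq. (5) with a long symmetric sequence would give a parameter-free test. Extending the analysis to many periods remains open.

---

# Supplemental Material

## S1. The time correlation of the force

Let $\hat e_{m,k}=e^{i(m\hat x+k\hat p)}$. Under $\hat B\mapsto\hat U^\dagger\hat B\hat U$, a free flight of duration $t$ sends $\hat e_{m,k}$ to $\hat e_{m,k+mt}$. Kick $n$ gives

$$\hat e_{m,k}\mapsto\sum_\ell J_\ell\big(K_ns(k)\big)\,e^{-i\ell a_n}\,\hat e_{m+\ell,k}.\tag{S1}$$

To see this, write $\hat e_{m,k}=e^{ik\hat p/2}e^{im\hat x}e^{ik\hat p/2}$ and move the two kick factors inside. They combine to $\exp[iK_ns(k)\sin(\hat x-a_n)]$. At $\hbar=0$ these rules give the classical evolution. The sums below converge absolutely, because $J_\ell$ decays rapidly beyond its argument and $K$ has all moments.

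For integer $m,k$, our initial state gives $\langle\hat e_{m,k}\rangle=\delta_{m0}\delta_{k0}$ and $\langle\hat p\,\hat e_{m,k}+\hat e_{m,k}\hat p\rangle=0$. So $\langle\hat B\rangle$ is the coefficient of the identity in $\hat B$. This functional is cyclic and conserved, and can be evaluated at any time. With the force $\hat F_n=K_n\sin(\hat x(n)-a_n)$ we obtain

$$O(t)=\sum_{i,j}\mathbb E\langle\hat F_i\hat F_j\rangle ,$$

where $i,j$ run over the $t$ kicks. Each diagonal term equals $\kappa^2$.

Let $0<j-i\le N/2$. The correlation involves only kicks $i,\dots,j$, and the interval $(i,j)$ contains at most one mirror center. The phase average vanishes unless both $a_i$ and $a_j$ have a mirror copy in $[i,j]$. This forces $(i+j)/2$ to be that center. For a given odd lag, this happens with probability $2/N$.

It remains to treat $i=1-n$, $j=n$. Expand both forces at the central time $1/2$, with $\hat F_n=\sum c_{m,k}\hat e_{m,k}$. Transposition in the momentum basis sends $\hat e_{m,k}$ to $\hat e_{-m,k}$ and kick $l$ to kick $1-l$. It therefore sends the propagator from $1/2$ to $n$ into the propagator from $1-n$ to $1/2$. Hence $\hat F_{1-n}=-\hat F_n^{\rm T}$, and by hermiticity

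$$\langle\hat F_{1-n}\hat F_n\rangle=-\sum_{m,k}c_{m,k}c_{m,-k}=-\sum_{m,k}c_{m,k}\,\overline{c_{-m,k}}.\tag{S2}$$

By Eq. (S1), $c_{m,k}$ is a sum over paths. A path starts at $\hat e_{\pm1,0}$ with amplitude $\pm K_ne^{\mp ia_n}/2i$ and makes one jump at each of the kicks $n-1,\dots,1$. Averaging over the independent phases $a_1,\dots,a_n$ keeps only pairs of identical paths. Their endpoints agree, so $m=0$.

The weight of a pair is $K_n^2/4$ times a product of squared Bessel functions. For the plus sign this product is the path probability of Eq. (4), with $m_j=k_{j+1}-k_j$. The minus sign contributes equally. Thus $\mathbb E\langle\hat F_{1-n}\hat F_n\rangle=-\kappa^2P_{n-1}$. There are $2(t-2r-1)_+$ ordered pairs at lag $2r+1$, and $P_0=0$. This proves Theorem 1. ∎

## S2. Elementary properties of the chain

From now on the kicks are Gaussian. Positive constants $c$, $C$ and $\rho<1$ depend only on $\kappa$ and may change from line to line. Until Sec. S7, either $\hbar=0$ or $\hbar=2\pi/M$ with $M$ a large integer.

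The identities $\sum_\ell J_\ell^2(y)e^{i\ell\theta}=J_0(2y\sin\frac\theta2)$ and $\mathbb EJ_0(Ku)=e^{-\kappa^2u^2/2}$ give the step law

$$p_v(\ell)=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,e^{-v(1-\cos\theta)-i\ell\theta},\qquad v=\kappa^2s(k)^2.$$

It is centered, with variance $v$. Put $\sigma=\sqrt{1+v}$. Integrating by parts zero or four times gives, with an absolute constant,

$$p_v(\ell)+\sigma^2|\partial_vp_v(\ell)|\le Cq_\sigma(\ell),\qquad q_\sigma(\ell)=\frac{\sigma^3}{(\sigma+|\ell|)^4}.\tag{S3}$$

Expanding the cosine shows that, for $v\geq1$, $p_v$ differs uniformly by $\mathcal O(v^{-3/2})$ from the Gaussian density. Also $p_v>0$ for $v>0$. Hence, for each fixed $A$,

$$p_v(\ell)\ge c_A/R\quad\text{if }R\ge1,\ \ R^2/A\le v\le AR^2,\ \ |\ell|\le AR.\tag{S4}$$

The state at step $j$ is $z_j=(k_j,k_{j+1})$. A generic transition is $z=(k_-,k)\to(k,k_+)$, and we set $m=k-k_-$ and $|z|=\max(|k_-|,|k|)$. Let $Q$ be the transition operator and $u_r=Q^r1_{m=0}$, so that $P_r=u_r(z_0)$. We write $Q_0$ and $u_r^0$ for the classical case.

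Let $\|k\|$ be the distance from $k$ to $M\mathbb Z$, with $\|k\|=|k|$ if $\hbar=0$. Put $d(z)=\max(\|k_-\|,\|k\|)$. Then $\frac2\pi\|k\|\le|s(k)|\le\|k\|$, so $\sigma\asymp1+\|k\|$. The chain is also Markov modulo $M$, and never leaves the set $d\ge1$.

If $\bar z$ denotes $z$ with its entries swapped, then $Q(z,z')=Q(\bar z',\bar z)$. In particular $Q$ is doubly stochastic. Summing Eq. (S3) over a residue class gives

$$\sum_{\ell\equiv\ell_0\ ({\rm mod}\,M)}(1+\hbar|\ell|)\,q_\sigma(\ell)\le\frac{C\sigma}{(\sigma+\|\ell_0\|)^2},\qquad\text{hence}\quad u_1\le\frac Cd.\tag{S5}$$

We also have

$$Q\,d^{-2}\le C\,d^{-2}.\tag{S6}$$

This is clear if $\|k\|\ge d/4$. Otherwise $\|2k-k_-\|\ge d/2$, so the new distance is at least $d/4$ unless $|\ell|>d/4$. That event has probability at most $16\kappa^2\|k\|^2/d^2$, and the new distance is always at least $\|k\|$.

**Lemma 1.** *If $d(z),d(z')\ge R\ge1$ and $|z|,|z'|\le AR$, then $Q^4(z,z')\ge c_A/R^2$.*

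*Proof.* Write $z=(k_0,k_1)$ and $z'=(k_4,k_5)$. Restrict $k_2,k_3$ to the set $I=\{k:|k|\le(3A+1)R,\ \|k\|\ge R/4\}$. By Eq. (S4), each of the two middle transitions has probability at least $c_A/R$.

The first transition puts mass at least $c_A$ on $I$. If $\|k_1\|\ge R/4$, apply Eq. (S4) to the integers in $[R/4,R]$. Otherwise it suffices that $|\ell_1|\le R/4$. This has probability bounded below, by Chebyshev's inequality if $v\le R^2/32$ and by Eq. (S4) if not. By reversal, the same bound holds for the last transition summed over $k_3\in I$. ∎

## S3. Escape from small harmonics

Let $\mathsf S_j$ be a product of $j$ independent matrices (6). These matrices generate ${\rm SL}(2,\mathbb R)$, since their quotients give all upper and lower shears, and some of them are hyperbolic. They are therefore strongly irreducible and contracting, and their norms have all moments.

Under these hypotheses the Furstenberg–Le Page theory [14] gives $\lambda,\lambda_2>0$ and $j^{-1}\ln\|\mathsf S_j\|\to\lambda$ almost surely. Moreover, uniformly in unit vectors $e$ and for small real $u$,

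$$\sup_y\Big|\Pr\big(\ln|\mathsf S_je|\le\lambda j+y\sqrt{\lambda_2j}\big)-\Phi(y)\Big|\le\frac C{\sqrt j},\qquad\mathbb E|\mathsf S_je|^u\le Ce^{(\lambda u+Cu^2)j}.\tag{S7}$$

Here $\Phi$ is the normal distribution function.

The next lemma adapts the negative-moment method used for two-point motions in random flows [15].

**Lemma 2.** $Q^rd^{-3/2}\le C\rho^rd^{-3/2}+C\hbar^{3/2}$ *for all $r\ge0$.*

*Proof.* We first show that

$$\sup_e\mathbb E|\mathsf S_re|^{-3/2}\to0.\tag{S8}$$

Let $e=(b_-,b)$ with $b\ne0$, and put $\xi_0=2-b_-/b$. Then $\mathsf S_2e=b\xi\,(1,y)$, where $\xi=\xi_0+\kappa g_1$ and $y=2-1/\xi+\kappa g_2$. With $\mathcal N$ the density of $\kappa g$,

$$\int d\xi\,|\xi|^{-3/2}\mathcal N(\xi-\xi_0)\,\mathcal N(y-2+1/\xi)\le C(1+|\xi_0|)^{-3/2}(1+|y|)^{-1/2}.$$

For $|\xi|\ge(1+|\xi_0|)/2$, bound the first and last factors directly. On the remaining range use $\mathcal N(\xi-\xi_0)\le C(1+|\xi_0|)^{-3/2}$ and change variable to $1/\xi$.

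Since $|b|(1+|\xi_0|)\ge c$, every continuous even $f>0$ that is homogeneous of degree $-3/2$ obeys

$$\mathbb Ef(\mathsf S_2e)\le C\int_0^\pi f(\cos\theta,\sin\theta)\,d\theta .$$

Fatou's lemma covers $b=0$. Take $f(e)=\mathbb E|\mathsf S_{r-2}e|^{-3/2}$. For a matrix with singular values $a^{\pm1}$, the angular integral is comparable to $\int_0^\pi(a^2\cos^2\theta+a^{-2}\sin^2\theta)^{-3/4}d\theta$. This is bounded and tends to zero as $a\to\infty$, which proves Eq. (S8).

Fix $r_1$ for which the supremum in Eq. (S8) is at most $1/4$. We claim that each $z$ has a time $n(z)\geq1$, bounded by a constant $r_2$, such that

$$Q^{n(z)}d^{-3/2}(z)\le\tfrac12d^{-3/2}(z)+C_1\hbar^{3/2}.\tag{S9}$$

Reduce $z$ modulo $M$ so that $|z|=d$. There are three cases.

(i) Suppose $d\to\infty$, $\hbar d\to0$ and $z/d\to e$. By the central limit theorem for $p_v$, $z_{r_1}/d$ converges in law to $\mathsf S_{r_1}e$. Equation (S6) gives uniform integrability of the power $-3/2$. So there are $R$ and $\varepsilon>0$ such that $n=r_1$ works for $R\le d\le\varepsilon/\hbar$.

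(ii) For $d>\varepsilon/\hbar$, take $n=1$ and use Eq. (S6).

(iii) Finitely many states have $d<R$. The classical chain is irreducible by Lemma 1 and has an infinite invariant measure, so it is not positive recurrent. Hence $Q_0^r|z|^{-3/2}\to0$ pointwise. Choose $r_2\geq r_1$ making this at most $R^{-3/2}/4$ on these states. By continuity in $\hbar$, $n=r_2$ works for small $\hbar$.

Set $\rho=2^{-1/r_2}$. Equation (S6) for $r<r_2$, followed by induction with Eq. (S9), gives

$$Q^rd^{-3/2}\le C\rho^rd^{-3/2}+CC_1\hbar^{3/2}\sum_{i<r}\rho^i.\qquad∎$$

Jensen's inequality and Eq. (S5) now give

$$Q^rd^{-1}+u_{r+1}\le C(\rho^r/d+\hbar).\tag{S10}$$

## S4. The diffusive return probability

Let $\hbar=2\pi/M$ and $V=(M/d)^{3/2}\ge1$.

**Lemma 3.** *There is $\alpha=\hbar(4\pi\kappa^2)^{-1/2}[1+\mathcal O(\hbar)]$ such that, for $r\ge1$ and $d(z)\geq1$,*

$$|u_r(z)-\alpha r^{-1/2}|\le C\hbar\,V(z)\,(1+\hbar|m|)/r.$$

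*Proof.* We use the Nagaev–Guivarc'h method [16], keeping all constants independent of $M$. Work on $\mathbb Z_M^2\setminus\{0\}$ with the norm $\sup|f|/V$ and the uniform invariant measure $\mu$.

By Lemma 2, $Q^{r_0}V\le V/2+B$ for some multiple $r_0$ of 4 and some constant $B\geq10$. Let $S=\{V\le5B\}$, which has at least $cM^2$ points. Iterating Lemma 1 gives $Q^{r_0}(z,z')\ge c/M^2$ for $z,z'\in S$. This holds separately for the two lifts $z'$ and $z'+(0,M)$ to $\mathbb Z^2$.

Harris's theorem [17] states that this drift bound and this minorization on $S$ imply geometric convergence in the weighted norm, with constants depending only on those in the two bounds. Thus $Q^r=\mu+\mathcal O(\rho^r)$.

Define $T_\varphi f(z)=\mathbb E_z[e^{i\varphi\hbar\ell}f(z_1)]$. Its first three $\varphi$-derivatives are bounded, by Hölder's inequality, Eq. (S6), and the bounded moments of $\hbar\ell$. Perturbation theory for an isolated eigenvalue gives, for $|\varphi|\le\varphi_0$,

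$$T_\varphi^r=\Lambda(\varphi)^r\,[\mu+\mathcal O(\varphi)]+\mathcal O(\rho^r).$$

The steps are centered, so $T_0'1=0$. Consequently $\Lambda'(0)=0$ and $\Lambda''(0)=-\mu(\hbar^2v)$. That is,

$$\Lambda(\varphi)=e^{-\kappa_M^2\varphi^2+\mathcal O(|\varphi|^3)},\qquad\kappa_M^2=\frac{\kappa^2M^2}{M^2-1}.$$

For $\varphi_0\le|\varphi|\le1/2$, the phases of the two lifts differ by $e^{2\pi i\varphi}$ and partly cancel. The absolute value $T$ of the kernel of $T_\varphi^{r_0}$ therefore obeys $T1\le1-c_11_S$ and $TV\le V/2+B$, with $c_1>0$. Put $\beta=c_1/2B$. Then $T(1+\beta V)$ is at most $1-c_1/2+\beta V/2$ on $S$, and at most $1+0.7\beta V$ off $S$. Both are bounded by $\rho(1+\beta V)$. Hence $T_\varphi^r=\mathcal O(\rho^r)$.

Finally, let $\chi$ be the indicator of $m\equiv0\pmod M$ and put $f_\varphi=T_\varphi\chi$. Then

$$u_r(z)=\int_{-1/2}^{1/2}d\varphi\;e^{i\varphi\hbar m}\,(T_\varphi^{r-1}f_\varphi)(z).$$

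By Eq. (S5), $f_\varphi$ and $\partial_\varphi f_\varphi$ have norm $\mathcal O(\hbar)$. Also $\mu(f_0)=1/(M+1)$. The Gaussian integral gives the claim, with $\alpha=\sqrt\pi/[(M+1)\kappa_M]$. ∎

## S5. The distribution of the Ehrenfest time

In this section $z_j$ is the classical chain started at $z_0$, and $Y_j=\ln|z_j|$.

**Lemma 4.** *For $j\ge2$,*

$$\sup_y\big|\Pr(Y_j\le\lambda j+y\sqrt{\lambda_2j})-\Phi(y)\big|\le\frac{C\ln j}{\sqrt j},\qquad\Pr\big(|Y_j-\lambda j|>\sqrt j\ln j\big)\le\frac C{j^{10}}.$$

*Proof.* Equation (S3) gives $\Pr(|k_{i+2}|\le y\mid z_i)\le Cy/|z_i|$ for $y\ge1$. Also $\mathbb E|z_i|^2\le C^i$. Take $j_0=\lceil C_0\ln j\rceil$ with $C_0$ large. By Eq. (S10), outside an event of probability $\mathcal O(j^{-10})$, we have $Y_{j_0}\le C\ln j$ and $|k_i|\ge j^{100}$ for all $i\ge j_0$.

The ratios $\xi_i=k_{i+1}/k_i$ obey $\xi_i=2-1/\xi_{i-1}+\ell_i/k_i$. We couple them to

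$$\tilde\xi_i=2-1/\tilde\xi_{i-1}+\kappa g_i,\qquad\tilde\xi_{j_0}=\xi_{j_0},$$

with independent standard normal $g_i$.

Add to $\ell_i$ an independent uniform variable on $[-\frac12,\frac12]$. Its law is then within $C/|k_i|$ of a Gaussian in total variation. Indeed, use the $\mathcal O(v^{-3/2})$ estimate for $|\ell|\le v$ and Chebyshev's inequality beyond.

If $|\xi_{i-1}-\tilde\xi_{i-1}|\le j^{-100}$ and $|\tilde\xi_{i-1}|\ge j^{-20}$, the two conditional means differ by at most $2j^{-60}$. A maximal coupling then reproduces both inequalities at step $i$, except with probability $Cj^{-20}$.

Multiplying the ratios up to step $j$ gives $Y_j=\ln|\mathsf S_{j-j_0}e|+\mathcal O(\ln j)$, except with probability $Cj^{-10}$. Here $e=z_{j_0}/|z_{j_0}|$ is independent of the matrices. Both claims follow from Eq. (S7), the second by a Chernoff bound. ∎

Define

$$\tau=\min\{j:|z_j|>1/\hbar\},\qquad\omega_j=\mathbb E\big[(\hbar|z_j|)^{1/2};\,\tau>j\big].$$

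Put $n_E=t_{\rm E}^*/2$, $w=\delta t/2$ and $W=C_2\sqrt{n_E}\ln n_E$, with $C_2$ large. Then

$$\sup_x\big|\Pr(\tau\le x)-\Phi\big(\tfrac{x-n_E}w\big)\big|=\tilde{\mathcal O}(1/w),\qquad\Pr(|\tau-n_E|>W)\le Cn_E^{-10},\tag{S11}$$

$$\sum_j\omega_j\le C,\qquad\sup_j\omega_j=\tilde{\mathcal O}(1/w),\qquad\sum_{|j-n_E|>W}\omega_j\le Cn_E^{-9}.\tag{S12}$$

To prove these, note that by Lemma 2 a chain that has crossed a level lies below $n_E^{-10}$ times that level, at any given later time, with probability at most $Cn_E^{-15}$. Up to this error, the event $\{\tau\le j\}$ lies between $\{Y_j>\lambda n_E\}$ and $\{Y_j>\lambda n_E-10\ln n_E\}$. Lemma 4 gives Eq. (S11).

Lemma 2 also bounds the expected number of visits to any shell $R\le|z|<2R$ by a constant. Summing over dyadic shells gives the first bound in Eq. (S12).

Next, $\omega_j\le n_E^{-10}+\Pr(\lambda n_E-20\ln n_E<Y_j\le\lambda n_E)$. Inside the window this is $\tilde{\mathcal O}(1/w)$ by Lemma 4. Before the window it is $\mathcal O(n_E^{-10})$, by the crossing argument applied to the level $n_E^{-20}/\hbar$. After the window, $\omega_j\le\Pr(Y_j\le\lambda n_E)\le Cj^{-10}$.

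## S6. The singularity at the Ehrenfest time

Let $\Delta_n=P_n(\hbar)-P_n(0)$. Telescope $(u_{n-j}-u^0_{n-j})(z_j)$ along the *classical* chain, up to time $\min(\tau,n)$. This quantity vanishes at $j=n$, so

$$\Delta_n=\mathbb E\big[(u_{n-\tau}-u^0_{n-\tau})(z_\tau);\tau<n\big]+\sum_{j<n}\mathbb E\big[(Q-Q_0)u_{n-j-1}(z_j);\tau>j\big].\tag{S13}$$

Let $|z|\le1/\hbar$. The two kernels agree if $k=0$. Otherwise the two variances are of order $k^2$ and differ by at most $C\hbar^2k^4$. By Eq. (S3), the kernels differ by at most $C(\hbar k)^2q_\sigma$.

The operator $Q-Q_0$ annihilates constants, and $V\le C(\hbar|k|)^{-3/2}$ at the next state. Lemma 3, or Eq. (S3) directly when $r=0$, gives

$$|(Q-Q_0)u_r(z)|\le C\hbar\,(\hbar|z|)^{1/2}/(r+1).\tag{S14}$$

For either chain and $|z|\le1/\hbar$ we also have

$$\mathbb E_z\big[V(z_1)(1+\hbar|m_1|);\,|z_1|>1/\hbar\big]\le C(\hbar|z|)^{1/2}.\tag{S15}$$

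Indeed, if $1/\hbar<|k_+|\le\pi/\hbar$, the integrand is bounded and the probability is at most $C(\hbar|z|)^2$. If $|k_+|>\pi/\hbar$, then $|\ell|>(\pi-3)/\hbar$. The contribution is then at most $C(\hbar|k|)^{-3/2}\,\mathbb E(\hbar\ell)^2\le C(\hbar|k|)^{1/2}$.

By Eq. (S10), $u^0_r(z_\tau)\le C\hbar\rho^r$ for $r\geq1$. Inserting this, Lemma 3, and Eqs. (S14) and (S15) into Eq. (S13) yields

$$\Delta_n=\alpha\,\mathbb E\big[(n-\tau)^{-1/2};\tau<n\big]+\mathcal O\Big(\hbar\sum_{j<n}\frac{\omega_j}{n-j}\Big).\tag{S16}$$

Now take $n\le C\ln^2(1/\hbar)$. By Eq. (S12), the last sum is $\tilde{\mathcal O}\big(1/(w+|n-n_E|)\big)$.

In the first term, replace $\tau$ by $n_E+wG$, using integration by parts and Eq. (S11). The function $x^{-1/2}1_{x\ge1}$ has total variation 2, so the error is $\tilde{\mathcal O}(1/w)$. For $n>n_E+2W$, its variation across the window is only $CW(n-n_E)^{-3/2}$. Restoring the range $0<x<1$ costs at most the Gaussian probability density there. Therefore

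$$\Delta_n=\frac{\hbar}{\sqrt{4\pi\kappa^2}}\Big[\mathbb E(n-n_E-wG)_+^{-1/2}+\tilde{\mathcal O}\Big(\frac1{w+|n-n_E|}\Big)\Big].\tag{S17}$$

For $n<n_E-W$, the same estimates show that the whole bracket is $\mathcal O(n_E^{-9})$.

With $t=2n+1$, this is Eq. (9). Inserting it in Eq. (5), the errors sum to $\tilde{\mathcal O}(w+(t-t_{\rm E}^*)_+)$ times the prefactor. Replacing the main sum by an integral costs no more. The formula

$$\int_0^{T/2}(T-2x)\,x^{-1/2}\,dx=\tfrac{2\sqrt2}3\,T^{3/2}$$

then gives Eq. (8). This proves Theorem 2 for $\hbar=2\pi/M$.

## S7. Arbitrary values of Planck's constant

For general small $\hbar$, let $M$ be the integer nearest to $2\pi/\hbar$, and put $\hbar_*=2\pi/M$. We show that

$$|P_n(\hbar)-P_n(\hbar_*)|\le C\hbar^{5/4}\qquad\text{for }n\le\ln^2(1/\hbar).\tag{S18}$$

This is negligible in Eq. (S17), and so completes Theorem 2.

Unprimed quantities now refer to $\hbar_*$ and primed ones to $\hbar$. Fix a small $\eta>0$, and redefine $Q'$ to equal $Q$ where $|k|>\hbar^{-1-\eta}$. All moments of $\hbar\ell$ are bounded, so this changes $P_n'$ by $\mathcal O(\hbar^2)$. Write $X\lesssim Y$ for $X\le C_\eta\hbar^{-C\eta}Y$. This notation absorbs logarithms.

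Since $|\hbar-\hbar_*|\le C\hbar^2$, we have $|s'-s|\le C\min(\hbar|k|,\hbar^3|k|^3)\lesssim1$. Equation (S3) gives

$$|p'-p|\lesssim\zeta\,q_\sigma,\qquad\zeta=|s'-s|/\sigma\lesssim1/\sigma.$$

In addition, $\zeta\le C\hbar^3k^2$ for $|k|\le M/2$. We regard $\sigma$ and $\zeta$ as functions of $z$, and let $\bar Q$ be the kernel with step weights $q_\sigma$. Then

$$\bar Q\,\sigma^{-1}\lesssim d^{-1},\qquad Q\,(\sigma d)^{-1}\lesssim d^{-2}.\tag{S19}$$

For both bounds, split the sum over $k_+$ modulo $M$. Either $\|k_+\|\ge cd$, in which case the bound is immediate, or $\sigma+\|k_+-2k+k_-\|\ge cd$. In the second case Eq. (S5) bounds the weight by $C\sigma/d^2$. Then use $\sum(1+\|k_+\|)^{-1}\le C\ln M$ and $d(z_1)\ge c\sigma$.

Consider the identity

$$u_r'-u_r=\sum_{i<r}Q^i(Q'-Q)\,u'_{r-1-i}.$$

Using $u'\le1$ with Eqs. (S10) and (S19) gives $u_r'\lesssim1/\sigma$ for $r\ge1$. This is trivial where $d=0$. Inserting this bound back gives $|(Q'-Q)u_r'|\lesssim\zeta/d$, which also holds for $r=0$ by Eq. (S3). Hence

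$$|P_n'-P_n|\lesssim\sum_{j<n}\mathbb E\,(\zeta/d)(z_j).$$

States with $|k|\le M/2$ have $\zeta/d\le C\hbar^2$. For the other states, condition on the previous state $z$.

If $|z|\le1/\hbar_*$, the jump must have size at least $cM$. Each residue class then has weight at most $C\sigma^3/M^4$, and the contribution is $\lesssim\hbar^2$.

If $|z|>1/\hbar_*$, Eq. (S19) bounds the contribution by $d(z)^{-2}\le d(z)^{-3/2}$. Equation (S15) at the first exit, followed by Lemma 2, gives $\mathbb E[d(z_i)^{-3/2};|z_i|>1/\hbar_*]\lesssim\hbar^{3/2}$.

Altogether $|P_n'-P_n|\lesssim\hbar^{3/2}$. Choosing $\eta$ small gives Eq. (S18). ∎

## S8. The classical tail and the second critical time

Let $\Gamma_n=Q_0^n(z_0,z_0)$. This sequence is supermultiplicative, and $\Gamma_3,\Gamma_4>0$. By Fekete's lemma, $\gamma=-\lim n^{-1}\ln\Gamma_n$ exists and $\Gamma_n\le e^{-\gamma n}$. Lemma 2 gives $\gamma>0$. One more step, from $(0,1)$ to $(1,1)$, gives $P_{n+1}(0)\ge c\Gamma_n$.

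For the opposite bound, let $b_R=\Pr(R\le|z_n|<2R)$. Join a path of length $n$ ending in this shell to the reversal of another such path, using Lemma 1. Use Lemma 1 once more to go from $\bar z_0$ to $z_0$. This gives

$$\Gamma_{2n+8}\ge c\,b_R^2/R^2,\qquad\text{so}\quad b_R/R\le Ce^{-\gamma n}.$$

Summing over dyadic $R\le e^{\gamma n}$, and bounding the remainder trivially, we find

$$P_{n+1}(0)\le C\,\mathbb E|z_n|^{-1}\le Cn\,e^{-\gamma n}.\tag{S20}$$

Hence $P_n(0)=e^{-\gamma n+o(n)}$. On the other hand, Lemma 4 gives $\mathbb E|z_n|^{-1}\ge c\,e^{-\lambda n+\sqrt n}$ for large $n$. This contradicts Eq. (S20) unless $\gamma<\lambda$.

Now let $t=2r+1$ with $t/t_c\to x$. Then $P_r(0)=\hbar^{x+o(1)}$, while $|\Delta_r|\le C\hbar$ by Eq. (S17). For $x<1$ the classical term dominates. For $x\ge1$ we have $t/t_{\rm E}^*\to x\lambda/\gamma>1$, so $\Delta_r$ is positive and equals $\hbar^{1+o(1)}$. This proves Eq. (10).

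The straight line approached by Eq. (5) at $\hbar=0$ is

$$O_{\rm lin}(t)=\kappa^2t-\frac{4\kappa^2}N\sum_r(t-2r-1)P_r(0).$$

Therefore

$$O_{\rm lin}-O=\frac{4\kappa^2}N\sum_r(2r+1-t)_+P_r(0)+(O_{\rm cl}-O).$$

The sum is positive and equals $\hbar^{x+o(1)}$. Equation (8) controls the last term, and the same argument applies.

Finally let $\kappa\ge1$, with constants now independent of $\kappa$. The cycle $0,1,0,-1$ gives $\Gamma_4\ge p_{\kappa^2}(2)^2\ge c/\kappa^2$. Thus $\gamma\le\frac12\ln\kappa+C$.

Conversely, put $f(z)=|k|^{-1/2}$ for $k\ne0$ and $f(z)=(\kappa/|k_-|)^{1/2}$ for $k=0$. For $k=0$ the step is deterministic and $Q_0f=\kappa^{-1/2}f$. For $k\ne0$, the bound $p_v\le C/(\kappa|k|)$ gives $Q_0f\le C\kappa^{-1/2}f$. Thus $\Gamma_n\le(C\kappa^{-1/2})^n$, and $\gamma\ge\frac12\ln\kappa-C$.

For the Lyapunov exponent, $\lambda\le\mathbb E\ln\|\mathsf A\|\le\ln\kappa+C$. Each step multiplies the second component of the vector by $\xi_0+\kappa g$, where $\xi_0$ depends only on the past. Since the Gaussian is symmetric and unimodal, $\mathbb E\ln|\xi_0+\kappa g|\ge\mathbb E\ln|\kappa g|$. Hence $\lambda\ge\ln\kappa-C$. This gives Eq. (11) and completes Theorem 3. ∎
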